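\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathbb A}
\newcommand{\KR}{K\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{A Real G\"ottsche Formula in $RO(\Z/2)$-graded Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $RO(\Z/2)$-graded cohomology of all Hilbert schemes of points on a Galois-maximal real surface with torsion-free cohomology, in particular on any simply connected surface with a real point. The generators are characteristic classes pulled back from Grassmann manifolds, and their bidegrees are given by an infinite product. This determines the mod $2$ Betti numbers of the real loci.
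\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the complex numbers, the Betti numbers of the Hilbert scheme $X^{[n]}$ of $n$ points on a smooth projective surface are determined by those of $X$, through the product formula of G\"ottsche \cite{Got}. If $X$ is defined over $\R$, one can ask for the mod $2$ Betti numbers of the real locus $X^{[n]}(\R)$. Here it is not obvious even which invariants of $X$ the answer should involve.

Equivariant cohomology supplies these invariants. Kronholm \cite{Kro} showed that spaces built from representation cells, such as Grassmann manifolds, have free cohomology over $\M=H^{*,*}(pt;\underline{\Z/2})$; see \cite{HM} for a corrected proof. He pointed out that the bidegrees of the generators are subtle, and he proposed such calculations as a route to equivariant characteristic classes. We construct characteristic classes from Grassmann manifolds and use them to find the cohomology of every $X^{[n]}$ from the bidegrees for $X$.

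Put $\A=H^{*,*}(\Z/2;\underline{\Z/2})$. Say that a $\Z/2$-space $Y$ has \textbf{almost free} cohomology if
\[
H^{*,*}(Y;\underline{\Z/2})\cong\bigoplus_{p,q}(\Sigma^{p,q}\M)^{h^{p,q}}\oplus\bigoplus_p(\Sigma^{p}\A)^{f^p},
\]
and then write $P(Y)=\sum h^{p,q}u^pv^q$. The substitution $u=z$, $v=z^{-1}$ turns $P(Y)$ into the mod $2$ Poincar\'e polynomial of the fixed set. A real variety is regarded as its space of complex points, with the conjugation action. The main result is the following.

\begin{thm*}
Let $X$ be a smooth projective real surface which is Galois-maximal and has torsion-free integral cohomology. Then every $X^{[n]}$ has almost free cohomology. If $h^{p,q}$ and $f^p$ are the multiplicities for $X$, then
\[
\sum_{n\ge0}P(X^{[n]})\,t^n=\prod_{p,q}Z_{p,q}^{\,h^{p,q}}\prod_pZ_p^{\,f^p},
\]
where, with $L=u^2v$ and $\varepsilon=(-1)^p$,
\begin{align*}
Z_{p,q}&=\prod_{k\ge1}\bigl(1-\varepsilon\, u^pv^qL^{k-1}t^k\bigr)^{-\varepsilon}
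&&\text{if }(p,q)\ne(2,0),(2,2),\\
Z_{p,q}&=\prod_{k\text{ odd}}\bigl(1+u^pv^qL^{k-1}t^k\bigr)
&&\text{if }(p,q)=(2,0),(2,2),\\
Z_p&=\prod_{k\ge1}\bigl(1-\varepsilon\,L^{p+2k-2}t^{2k}\bigr)^{-\varepsilon}.
\end{align*}
\end{thm*}

\noindent (Galois-maximality is recalled in Section \ref{sec:prelim}.) The hypotheses hold for all simply connected surfaces with a real point, including K3 surfaces, and for all abelian surfaces with a real point. The multiplicities $f^p$ of $X^{[n]}$ follow from $P(X^{[n]})$ and G\"ottsche's formula, so the theorem determines the whole module.

The Euler characteristics of the real loci were known \cite{KR1}. Kharlamov and R\u{a}sdeaconu \cite{KR2} studied the case $n=2$ and discovered that $X^{[2]}$ need not be maximal when $X$ is. Fu \cite{Fu} proved maximality of certain Hilbert schemes using Chern classes of tautological bundles. Billi, Fu, Grossi and Kharlamov \cite{BFGK} decided when $X^{[n]}$ is maximal for surfaces with $H^1(X;\Z/2)=0$. We know of no earlier formula for the real Betti numbers, valid for all $n$, outside the maximal case. Our use of tautological classes follows Markman \cite{Mar2} and Fu. The integrality argument is modelled on that of Qin and Wang \cite{QW}.

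Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:main} proves the theorem. Section \ref{sec:app} derives the real Betti numbers and a criterion for freeness, and shows that moduli spaces of sheaves of higher rank also have almost free cohomology.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=\Z/2$ and $\kappa$ denotes the involution of a $G$-space. Real varieties are geometrically connected. Cohomology has coefficients $\Z/2$ or $\underline{\Z/2}$ unless stated otherwise, and $H$ is the spectrum $H\underline{\Z/2}$. The representation $\R^{p,q}$ has dimension $p$ and contains $q$ copies of the sign representation. Its one-point compactification is $S^{p,q}$.

The ring $\M$ consists of a \textbf{top cone} $\Z/2[\rho,\tau]$, with $|\rho|=(1,1)$ and $|\tau|=(0,1)$, and a \textbf{bottom cone}, which lies in bidegrees $(p,q)$ with $p\le0$ and $p-q\ge2$. Inverting $\tau$ turns $H$ into the Borel theory $F(EG_+,H)$. For a finite $G$-complex $Y$,
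\[
H^{*,*}(Y)[\rho^{-1}]\cong H^*(Y^G)\otimes\Z/2[\rho^{\pm1},\tau],
\]
with $H^i(Y^G)$ in bidegree $(i,0)$; see \cite{May}. For $y\in H^d(Y)$, the product $y\cdot\kappa^*y$ is the underlying class of an element of $H^{2d,d}(Y)$, the \textbf{norm} of $y$ \cite{HHR}.

A finite $G$-complex $Y$ is \textbf{Galois-maximal} \cite{Kra} if the spectral sequence
\[
H^*(G;H^*(Y))\Longrightarrow H_G^*(Y)
\]
for Borel cohomology degenerates at $E_2$. By May's structure theorem \cite{May} this is equivalent to having almost free cohomology, and free cohomology is equivalent to maximality in the sense of Smith theory \cite{dFO}. A nonempty Galois-maximal space has a fixed point.

A simply connected real surface with a real point is Galois-maximal, since its odd cohomology vanishes and the real point splits off $H^0$ and $H^4$. So is an abelian surface with a real point, since it is a product of copies of $S^{1,0}$, of $S^{1,1}$, and of $S^1\times S^1$ with the switch action.

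\begin{lem}\label{lem:GM}
Let $Y$ be Galois-maximal. If $\xi\in H^p_G(Y)$ restricts to zero on $Y^G$, then its underlying class lies in $(1+\kappa^*)H^p(Y)$.
\end{lem}

\begin{proof}
By the localization theorem, $\xi$ is killed by the generator of $H^k_G(pt)$ for some $k>0$. By degeneration, the underlying class of $\xi$ is then zero in $H^k(G;H^p(Y))=\ker(1+\kappa^*)/\operatorname{im}(1+\kappa^*)$.
\end{proof}

Let $\KR$ be Atiyah's Real $K$-theory spectrum \cite{At}, with fixed points $KO$, and put $KR^{p,q}(Y)=[Y_+,S^{p,q}\wedge\KR]^G$. This theory is periodic under $(2,1)$ and $(8,0)$. Real bundles have Thom classes, so smooth projective real varieties satisfy Poincar\'e duality for $\KR$. A class in $KR^{0,0}(Y)$ has Chern classes in $H^{2d,d}(Y)$ lifting the usual ones \cite{Dug}. The involution on underlying $K$-theory is $x\mapsto\bar x$, where $\bar x$ is the complex conjugate of $\kappa^*x$. The Euler class of the sign representation is nilpotent in $\KR$. Hence every $\KR$-module is Borel complete, and equivalences of $\KR$-modules are detected on underlying spectra.

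A class $x\in K^{-1}(Y)$ is a class on the suspension of $Y_+$. It therefore has Chern classes $c_d(x)\in H^{2d-1}(Y;\Z)$. Rationally, $c_d(x)$ is $\pm(d-1)!$ times the component of $\ch(x)$ in degree $2d-1$.

Now let $X$ be a smooth projective complex surface. Let $\mathcal Z\subset X^{[n]}\times X$ be the universal subscheme and $\pi$ the projection to $X^{[n]}$. For homogeneous $\gamma\in H^*(X;\Q)$ and $k\ge1$, let $g_k(\gamma)$ be the component of degree $|\gamma|+2k-2$ of $\pi_*(\ch(\mathcal O_{\mathcal Z})\,\gamma\,\operatorname{td}_X)$. We need three facts.

\begin{enumerate}
\item[(H1)] (\cite{Nak,Gro,ES}) The space $\bigoplus_nH^*(X^{[n]};\Q)$ is the free graded-commutative algebra on classes $\fa_k(\gamma)\in H^{|\gamma|+2k-2}(X^{[k]};\Q)$, where $k\geq1$ and $\gamma$ runs through a basis. For the Poincar\'e pairing, the adjoint of multiplication by $\fa_k(\gamma)$ is the derivation
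\[
\fa_l(\gamma')\longmapsto\pm k\,\delta_{kl}\int_X\gamma\gamma'.
\]
The sign depends only on $k$ and the degrees.

\item[(H2)] (\cite{LQW1,LQW2}, where $g_k(\gamma)$ is called $G_{k-1}(\gamma,n)$.) Let $\mathbb H_n^w\subset H^*(X^{[n]};\Q)$ be the span of the monomials divisible by $\fa_1(1)^{n-w}$. If $w=k_1+\dots+k_r\le n$, then the cup product satisfies
\[
g_{k_1}(\gamma_1)\cdots g_{k_r}(\gamma_r)\equiv
\frac{\fa_1(1)^{n-w}}{(n-w)!}\prod_{i=1}^r\frac{(-1)^{k_i-1}}{k_i!}\,\fa_{k_i}(\gamma_i)
\pmod{\mathbb H_n^{w-1}}.
\]

\item[(H3)] (\cite{Tot}) If $H^*(X;\Z)$ is torsion-free, then so is $H^*(X^{[n]};\Z)$.
\end{enumerate}

For $x\in K^*(X)$, the \textbf{tautological class} is
\[
x^{[n]}=\pi_!([\mathcal O_{\mathcal Z}]\cdot x)\in K^*(X^{[n]}).
\]
By Riemann--Roch, $\ch(x^{[n]})=\sum_kg_k(\ch x)$. When $X$ is real, the same formula defines a map $KR^{p,q}(X)\to KR^{p,q}(X^{[n]})$, and $x\mapsto x^{[n]}$ commutes with $x\mapsto\bar x$.

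\section{The Product Formula}\label{sec:main}

An \textbf{adapted basis} for a $G$-space $Y$ is a homogeneous basis of $H^*(Y)$ that is permuted by $\kappa^*$, together with a lift of each fixed basis element to some $H^{p,q}(Y)$. A finite complex with an adapted basis is Galois-maximal. Indeed, the invariant classes are spanned by fixed basis elements and transfers, so they all lift to Borel cohomology.

The lifts need not generate, because a lift may be multiplied by $\tau$. The first lemma rules this out by a count. Related counts appear in \cite{Hog} and \cite{SW}.

\begin{lem}\label{lem:recognize}
Let $Y$ be a closed smooth $G$-manifold such that every component of $Y^G$ has dimension $d$. Suppose that $Y$ has an adapted basis in which the lifts $\xi$, of bidegrees $(p_\xi,q_\xi)$, satisfy $\sum_\xi(p_\xi-q_\xi-d/2)=0$. Then $Y$ has almost free cohomology, and
\[
P(Y)=\sum_\xi u^{p_\xi}v^{q_\xi}.
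\]
\end{lem}

\begin{proof}
The basis defines a map of $H$-modules $\Phi\colon E\to F(Y_+,H)$. Here $E$ has a summand $S^{-p_\xi,-q_\xi}\wedge H$ for each lift, and a summand $G_+\wedge\Sigma^{-p}H$ for each pair of exchanged elements of degree $p$. The map $\Phi$ is an underlying equivalence between finite modules. So it is an equivalence after inverting $\tau$.

Inverting $\rho$ kills the induced summands. What remains is a map of free $\Z/2[\rho^{\pm1},\tau]$-modules, from the module on the lifts to the module on $H^*(Y^G)$. It becomes invertible on inverting $\tau$. Hence the ranks agree, and the determinant is $\rho^a\tau^e$ for some $e\ge0$. The function $p-q$ takes the value $0$ on $\rho$ and $-1$ on $\tau$, so
\[
e=\sum_ii\dim H^i(Y^G)-\sum_\xi(p_\xi-q_\xi).
\]
By Poincar\'e duality on $Y^G$ and the hypothesis, both sums equal $d/2$ times the common rank. Thus $e=0$, and $\Phi$ is an equivalence on geometric fixed points. It is therefore an equivalence.
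\end{proof}

Next we construct the characteristic classes. Give $\C^{2m}$ a nondegenerate bilinear form $B$. Let $\Gr_m^+$ or $\Gr_m^-$ be the Grassmann manifold of $m$-planes with the involution $V\mapsto V^\perp$, according as $B$ is symmetric or skew. For a partition $\lambda$, write $\lambda'$ for its transpose and $d(\lambda)$ for the number of boxes on its diagonal.

\begin{lem}\label{lem:grass}
The basis $\{\sigma_\lambda\}$ of $H^*(\Gr_m^\pm)$ dual to the Schubert cycles satisfies $\kappa^*\sigma_\lambda=\sigma_{\lambda'}$. If $\lambda=\lambda'$, then $\sigma_\lambda$ lifts to bidegree $(2|\lambda|,|\lambda|\pm d(\lambda))$.
\end{lem}

\begin{proof}
Choose a basis with $B(e_i,e_j)\ne0$ exactly when $i+j=2m+1$, and use its flag to define the Schubert cells $\Omega_\lambda$. Taking complements reverses the flag, so $\kappa\Omega_\lambda=\Omega_{\lambda'}$.

Suppose $\lambda=\lambda'$. The coordinate plane in $\Omega_\lambda$ is spanned by vectors $e_i$, $i\in I$, and is isotropic. So is the complementary coordinate plane. Identify the graph of a map $A$ from the first plane to the second with the matrix $(B(Ae_i,e_{i'}))_{i,i'\in I}$. In this chart $\kappa$ acts as $\mp$ the transpose. The cell $\Omega_\lambda$ consists of the matrices supported where $i+i'>2m+1$. This is a symmetric set of $|\lambda|$ positions, of which $d(\lambda)$ are diagonal. Therefore
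\[
\Omega_\lambda\cong V_\lambda=\R^{2|\lambda|,\,|\lambda|\pm d(\lambda)}.
\]
The dimension of $V_\lambda^G$ is twice the number of boxes strictly above the diagonal for $\Gr_m^+$, and weakly above it for $\Gr_m^-$. In both cases $\dim V_\mu^G\le\dim V_\lambda^G$ when $\mu\subset\lambda$ are self-conjugate.

We claim that the generator of $\tilde H_{V_\lambda}(S^{V_\lambda})$ lifts to $H_{V_\lambda}(\overline\Omega_\lambda)$. The obstruction lies in $H_{V_\lambda-1}(\overline\Omega_\lambda\setminus\Omega_\lambda)$. Filter this space by its cells $\mu\subsetneq\lambda$. A pair of exchanged cells contributes nothing, since $2|\mu|\ne2|\lambda|-1$. A self-conjugate cell contributes $H^{p,q}(pt)$ with
\[
p=2|\mu|-2|\lambda|+1<0,\qquad p-q=\dim V_\mu^G-\dim V_\lambda^G+1\le1.
\]
This bidegree is in neither cone, which proves the claim.

These lifts, together with the fundamental classes of the remaining Schubert varieties, give a map
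\[
\bigvee_{\lambda=\lambda'}S^{V_\lambda}\wedge H\ \vee\bigvee_{\{\lambda\ne\lambda'\}}G_+\wedge\Sigma^{2|\lambda|}H\longrightarrow(\Gr_m^\pm)_+\wedge H.
\]
It is an equivalence on the quotients of the filtration by dimension, hence an equivalence. The projections onto the summands $S^{V_\lambda}\wedge H$ are the required lifts.
\end{proof}

\begin{cor}\label{cor:classes}
Let $Y$ be a connected finite $G$-complex, and let $x\in KR^{2,1\pm1}(Y)$. For each $k$ there is a basis $\{\sigma_\lambda\}_{|\lambda|=k}$ of $H^{2k}(BU)$ whose values on the underlying class of $x$ satisfy $\kappa^*\sigma_\lambda(x)=\sigma_{\lambda'}(x)$. If $\lambda=\lambda'$, then $\sigma_\lambda(x)$ lifts to bidegree $(2k,k\pm d(\lambda))$.
\end{cor}

\begin{proof}
By periodicity, $KR^{2,2}=KR^{-2,0}$ and $KR^{2,0}=KR^{-6,0}$. These groups are classified by $\Omega U$, where $U$ has the involution with fixed group $O$ or $Sp$ respectively \cite{At,Dup}. The involution acts by $-1$ on the underlying $\pi_0$, so $x$ has rank zero and defines a $G$-map $Y\to\Omega SU$.

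The involution on $SU(2m)$ is conjugation by an antiunitary map $J$ with $J^2=\pm1$. The minimal geodesics from $I$ to $-I$ correspond to the elements $T\in\mathfrak{su}(2m)$ with $T^2=-1$, and hence to their $i$-eigenspaces $V$. Conjugation by $J$ sends $V$ to its complement for the bilinear form $\langle\,\cdot\,,J\,\cdot\,\rangle$. So Bott's map is a $G$-map $\Gr_m^\pm\to\Omega SU(2m)$.

On fixed sets this map is Bott's map $O(2m)/U(m)\to\Omega SO(2m)$ or $Sp(m)/U(m)\to\Omega Sp(m)$. The connectivity of all these maps tends to infinity with $m$ \cite{Bott}. For large $m$, the classifying map of $x$ therefore factors through $\Gr_m^\pm$ up to $G$-homotopy, and $H^{2k}(BU)\cong H^{2k}(\Gr_m^\pm)$. Now apply Lemma \ref{lem:grass}.
\end{proof}

To use these classes we need generators for the $KR$-theory of a surface. The next lemma is a special case of results of Bousfield \cite{Bous}, and we include its short proof. Recall that every $\Z[G]$-lattice $\Lambda$ splits as $\Lambda_+\oplus\Lambda_-\oplus\Lambda_f$, with trivial, sign and free action.

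\begin{lem}\label{lem:KR}
Let $N$ be a $\KR$-module whose underlying homotopy is even, with $\Lambda=\pi_0N$ finitely generated and free. Then $N$ is a wedge of copies of $\Sigma^{2k}\KR$, for $k\in\Z/4$, and of $G_+\wedge\KR$.
\end{lem}

\begin{proof}
The spectral sequence $H^s(G;\pi_lN)\Rightarrow\pi^G_{l-s}N$ is a module over the one for $KO$. There $d_3\beta^2=\eta^3$, where $\beta$ is the Bott class. We have $E_2=E_3$, and multiplication by $\eta$ on this page is surjective for $s=0$ and bijective for $s>0$.

Every element of filtration at least $3$ has the form $\eta^3y$. If it is a $d_3$-cycle, then so is $y$, and $\eta^3y=d_3(\beta^2y)$. Thus $E_4$ vanishes in filtrations at least $3$. Consequently every invariant $d_3$-cycle in $\pi_lN$ lifts to $\pi_l^GN$.

Given an invariant $y\in\pi_lN$, write $d_3y=\eta^3y'$ with $y'\in\pi_{l-4}N$ invariant. Both $y'$ and $y-\beta^2y'$ are cycles. So, after identifying the even homotopy groups with $\Lambda$ by powers of $\beta$, the liftable classes span $\Lambda_+/2$ and $\Lambda_-/2$, the groups of invariants modulo transfers.

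Transfers are liftable, and every basis of $\Lambda_\pm/2$ comes from a basis of $\Lambda_\pm$. Hence $\Lambda_+$ and $\Lambda_-$ have bases of liftable classes. Together with a $\Z[G]$-basis of $\Lambda_f$, they define an underlying equivalence from a wedge of the stated form.
\end{proof}

From now on, $X$ is a Galois-maximal smooth projective real surface with torsion-free cohomology. Put $\cK=F(X_+,\KR)$.

\begin{prop}\label{prop:basis}
The group $K^*(X)$ has a basis $\cB$ with the following properties.
\begin{enumerate}
\item The lowest terms $\gamma_x$ of the classes $\ch(x)$, for $x\in\cB$, form a basis of $H^*(X;\Z)$. The member of degree $0$ is $1$.
\item Each $x\in\cB$ either comes with a lift to $KR^{p,q}(X)$, where $p=|\gamma_x|$, or belongs to a pair $\{x,\bar x\}\subset\cB$. These classes split $\cK$ as a wedge of modules $S^{-p,-q}\wedge\KR$ and $G_+\wedge\Sigma^{-p}\KR$.
\item The lifts have $0\le q\le2$ and $0\le p-q\le2$. If $h^{p,q}$ counts the lifts and $f^p$ the pairs, then $h^{p,q}=h^{4-p,2-q}$, $f^1=f^3$ and $f^0=f^4=0$.
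\end{enumerate}
\end{prop}

\begin{proof}
Fix a real base point, and put $\Lambda=H_1(X;\Z)$, which is a lattice. We first show that every class in $\Lambda_+$ is the Hurewicz image of a stable $G$-map $S^{1,0}\to X_+$, and every class in $\Lambda_-$ of a stable $G$-map $S^{1,1}\to X_+$.

Transfers realize all classes in $(1\pm\kappa_*)\Lambda$. Loops in $X^G$ give maps from $S^{1,0}$. A path from the base point to a real point, followed by its reversed conjugate, gives a map from $S^{1,1}$. Suppose that, for one of the two signs, these loops do not span $\Lambda_\pm/2$. Then some $\gamma\in H^1(X;\Z)$ factors through $\Lambda_\pm$, is nonzero mod $2$, and is even on all of them.

Integrating an invariant or anti-invariant form representing $\gamma$ gives a based $G$-map $g$ from $X$ to $\R/\Z$. The target is $S^{1,0}$ or $S^{1,1}$. Let $\xi\in H^1_G(X)$ be the pullback of the reduced generator. In the first case $\xi$ vanishes on $X^G$, because $\gamma$ is even on real loops. In the second case it vanishes on $X^G$, because evenness forces $g(X^G)=0$. But $\gamma$ is not in $(1+\kappa^*)H^1(X)$. This contradicts Lemma \ref{lem:GM}.

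It follows that there is a wedge $W$ of $S^{0,0}$ and copies of $S^{1,0}$, $S^{1,1}$ and $G_+\wedge S^1$, with a stable $G$-map $i\colon W\to X_+$ that is an isomorphism on integral $H_0$ and $H_1$. Representing the dual basis by maps to circles gives a stable $G$-map $j\colon X_+\to W$ inducing the inverse isomorphisms.

Put $Q=W\wedge\KR$, and identify $\cK$ with its dual $X_+\wedge\KR$ by Poincar\'e duality. Consider
\[
Q^\vee\vee Q\xrightarrow{\ (j^*,\,i_*)\ }\cK\xrightarrow{\ (i^*,\,j_*)\ }Q^\vee\vee Q .
\]
The skeletal filtration $F^p$ of $K^*(X)$ has quotients $H^p(X;\Z)$, identified by the lowest term of $\ch$. On underlying homotopy, $i^*$ has kernel $F^2$ and $i_*$ has image $F^3$, while $i^*j^*$ and $j_*i_*$ are isomorphisms. The composite is thus triangular and is an equivalence. Hence
\[
\cK\simeq Q^\vee\vee Q\vee N,
\]
where the underlying homotopy of $N$ is even and maps isomorphically to $F^2/F^3=H^2(X;\Z)$. The summands of $Q^\vee$ give the members of $\cB$ of degrees $0$ and $1$. Those of $Q$ give the members of degrees $4$ and $3$, in complementary bidegrees.

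Apply Lemma \ref{lem:KR} to $N$. This gives the members of degree $2$, as pairs or with lifts to $KR^{2,1}$, $KR^{2,0}$, $KR^{2,2}$ or $KR^{4,0}$. We exclude the last possibility. Such a class has rank zero, so it gives a $G$-map from $X$ to $BU$ with the involution whose fixed set is $BSp$ \cite{Dup}. The bottom class $c_1$ of $BU$ lifts to reduced Borel cohomology. This lift vanishes on $BSp$, which is $3$-connected. Its pullback to $X$ generates a rank one summand of the $G$-module $H^2(X)$, contradicting Lemma \ref{lem:GM}.

It remains to see that $h^{2,0}=h^{2,2}$. For a finite $\KR$-module $E$, let $m_k(E)$ be the dimension of the cokernel of the transfer into $\pi_{2k}^GE$. This function is additive. The cokernel of $\pi_{2k}KU\to\pi_{2k}KO$ is $\Z/2$ when $4\mid k$ and zero otherwise. So $m_k(N)$ counts the summands $\Sigma^{2k}\KR$ of $N$. Since $\cK$ and $Q^\vee\vee Q$ are self-dual, $m_1(N)=m_1(N^\vee)=m_{-1}(N)$.
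\end{proof}

We now attach to each $x\in\cB$ a family of integral classes on $X^{[n]}$, and give each class a \textbf{length}. Symmetric functions are evaluated on the Chern roots of $x^{[n]}$, and $\ell(\lambda)$ is the number of parts of $\lambda$.

\begin{itemize}
\item If $|\gamma_x|=0$, take the monomial symmetric functions $m_\lambda$, of length $|\lambda|+\ell(\lambda)$.
\item If $|\gamma_x|=2$, take the Schur functions $s_\lambda$, of length $|\lambda|$.
\item If $|\gamma_x|=4$, take the monomials in the classes $e_k=c_{k+1}(x^{[n]})$, $k\ge1$.
\item If $|\gamma_x|$ is odd, take the squarefree monomials in the classes $e_k$, $k\ge1$, where $e_k$ is the Chern class of $x^{[n]}$ of degree $|\gamma_x|+2k-2$.
\end{itemize}
In the last two cases $e_k$ has length $k$. Lengths add under products.

\begin{prop}\label{prop:integral}
The products of total length at most $n$, with one factor from each family, form a basis of $H^*(X^{[n]};\Z)$.
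\end{prop}

\begin{proof}
Rationally, each class is a polynomial in the $g_k(\gamma)$. Give $g_k(\gamma)$ length $k$. The component of $\ch(x^{[n]})$ in degree $|\gamma_x|+2k-2$ is $g_k(\gamma_x)$ plus terms of smaller length. So (H2) computes leading terms, by replacing $g_k(\gamma_x)$ with $\pm\fa_k(\gamma_x)/k!$. Write $\mathsf p_d=d!\,\ch_d$ for the power sums. Up to signs, the results are as follows.

If $\gamma_x=1$, then $\mathsf p_{k-1}$ has length $k$ and leading term $\fa_k(1)/k$. Let $\lambda$ have $r_i$ parts equal to $i$. Then $m_\lambda$ is $\mathsf p_\lambda/\prod r_i!$ plus terms with fewer factors, and these have smaller length. Include the factor $\fa_1(1)^{n-w}/(n-w)!$ from (H2). The leading terms obtained are the classes
\[
\fa_\nu(1)/z_\nu,\qquad \fa_\nu=\prod_i\fa_{\nu_i},
\]
where $\nu$ has the parts $\lambda_i+1$ and $n-w$ parts equal to $1$. As usual, $z_\nu$ is the order of the centralizer of a permutation of cycle type $\nu$.

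If $|\gamma_x|=4$, then $\mathsf p_1=0$, and $\mathsf p_{k+1}$ has length $k$ and leading term $(k+1)\fa_k(\gamma_x)$. The class $c_{k+1}$ is $\pm\mathsf p_{k+1}/(k+1)$ plus products, and here products have smaller length. So $e_k$ has leading term $\fa_k(\gamma_x)$.

If $|\gamma_x|=1$, then $e_k$ has leading term $\fa_k(\gamma_x)/k$. If $|\gamma_x|=3$, it has leading term $\fa_k(\gamma_x)$. If $|\gamma_x|=2$, the leading term of $s_\lambda$ is obtained by the substitution $\mathsf p_k\mapsto\pm\fa_k(\gamma_x)$.

By (H1), the leading terms of our products form a basis of $H^*(X^{[n]};\Q)$. The products differ from them by a unitriangular matrix, so the two bases have the same Gram determinant. We claim it is $\pm1$. The algebra in (H1) is an orthogonal tensor product of three factors, coming from $H^0\oplus H^4$, from $H^1\oplus H^3$ and from $H^2$. We check each in turn.

In the first factor, the classes $\fa_\nu(1)/z_\nu$ and $\fa_\nu(\mathrm{pt})$ are dual up to sign. The second is the exterior algebra on the lattices spanned by the $\fa_k(\gamma_x)/k$ with $|\gamma_x|=1$ and the $\fa_k(\gamma_x)$ with $|\gamma_x|=3$. These lattices are dual, by Poincar\'e duality on $X$.

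In the third factor, the monomials span an orthogonal sum of spaces $\bigotimes_k\operatorname{Sym}^{r_k}H^2(X;\Q)$. On each of these, the Gram determinant is, up to sign, a power of the determinant of the intersection form times the value it would have for the identity form. The intersection form is unimodular, so we may replace it by the identity form and ignore signs. The pairing then becomes a product of Hall inner products, for which the Schur functions are orthonormal. This proves the claim.

Our products are integral classes spanning a unimodular sublattice of full rank. By (H3) they form a basis.
\end{proof}

\begin{thm}[Product Formula]\label{thm:main}
Let $X$ be a Galois-maximal smooth projective real surface with torsion-free cohomology. Then every $X^{[n]}$ has almost free cohomology, and
\[
\sum_nP(X^{[n]})\,t^n=\prod_{p,q}Z_{p,q}^{\,h^{p,q}}\prod_pZ_p^{\,f^p},
\]
where $h^{p,q}$ and $f^p$ are the multiplicities in $H^{*,*}(X)$.
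\end{thm}

\begin{proof}
For the moment, let $h^{p,q}$ and $f^p$ be the numbers in Proposition \ref{prop:basis}. Reduce the basis of Proposition \ref{prop:integral} mod $2$. When $x$ has bidegree $(2,0)$ or $(2,2)$, replace the Schur functions by the classes $\sigma_\lambda(x^{[n]})$ of Corollary \ref{cor:classes}. This is an invertible change within each length, so we still have a basis.

We show that this basis is adapted. For each family we also record the sum of $u^pv^qt^{w}$ over its lifted members, where $w$ is the length.

Suppose $x$ has bidegree $(0,0)$, $(2,1)$ or $(4,2)$. Then $x^{[n]}$ is a Real class, and every Chern polynomial of degree $2d$ is fixed and lifts to bidegree $(2d,d)$. The three sums are $(1-t)Z_{0,0}$, $Z_{2,1}$ and $Z_{4,2}$.

Suppose $x$ has bidegree $(p,q)$ with $p$ odd. Choose $q'\in\{0,1\}$ so that $(p+1,q+q')$ is a multiple of $(2,1)$. Then $x^{[n]}$ is a Real class on $S^{1,q'}\wedge X^{[n]}_+$. Its Chern classes lift $e_k$ to bidegree $(p,q)+(k-1)(2,1)$. The sum is $Z_{p,q}$.

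Suppose $x$ has bidegree $(2,1\pm1)$. By Corollary \ref{cor:classes}, the family is permuted by transposition, and the self-conjugate members lift. Cutting along diagonal hooks identifies self-conjugate partitions with partitions into distinct odd parts. A hook of size $k$ contributes $k$ to the length and $(2k,k\pm1)$ to the bidegree. The sum is $Z_{2,1\pm1}$.

Finally, let $\{x,\bar x\}$ be a pair of degree $p$. The map $\kappa^*$ exchanges the two families. Among the products of one member from each, the fixed ones are the classes $y\cdot\kappa^*y$. These lift to norms. If $y$ has degree $d$ and length $w$, its norm contributes $L^dt^{2w}$. The sum is $Z_p$.

A product is fixed exactly when its factors are fixed as just described, and it then lifts to the product of their lifts. So the basis is adapted. Summing over lengths at most $n$ supplies the missing factor $(1-t)^{-1}$. The lifts for $X^{[n]}$ are therefore counted by the coefficient of $t^n$ in the stated product.

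Now put $u=z$ and $v=z^{-1}$. The substitution $(z,t)\mapsto(z^{-1},z^2t)$ exchanges $Z_{p,q}$ with $Z_{4-p,2-q}$, and $Z_p$ with $Z_{4-p}$. By Proposition \ref{prop:basis}(3) it fixes the product. Hence the values of $p-q$ on the lifts for $X^{[n]}$ are symmetric about $n$.

The Hilbert scheme is smooth of complex dimension $2n$, so every component of its real locus has real dimension $2n$. Lemma \ref{lem:recognize} applies and gives the formula. The case $n=1$ shows that $h^{p,q}$ and $f^p$ are the multiplicities in $H^{*,*}(X)$.
\end{proof}

\section{Real Loci and Moduli Spaces}\label{sec:app}

Setting $u=z$ and $v=z^{-1}$ in Theorem \ref{thm:main} gives the mod $2$ Betti numbers $b_i$ of all the real loci. For simply connected surfaces the input is entirely classical.

\begin{cor}\label{cor:real}
Let $X$ be a simply connected smooth projective real surface whose real locus has $r+1\ge1$ components. Put $b=b_1(X(\R))$ and $2f=b_2(X)-b-2r$. Then
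\[
\sum_{n,i}b_i(X^{[n]}(\R))\,z^it^n=
\frac{\displaystyle\prod_{k\text{ odd}}(1+z^{k-1}t^k)^r(1+z^{k+1}t^k)^r}
{\displaystyle\prod_{k\ge1}(1-z^{k-1}t^k)(1-z^kt^k)^b(1-z^{k+1}t^k)(1-z^{2k}t^{2k})^f}.
\]
\end{cor}

\begin{proof}
The surface is Galois-maximal, and its cohomology is even and torsion-free. So
\[
P(X)=1+u^2(h^{2,0}+h^{2,1}v+h^{2,2}v^2)+u^4v^2.
\]
Comparison with the real locus gives $h^{2,0}=h^{2,2}=r$ and $h^{2,1}=b$. Comparison with $b_2(X)$ gives $f^2=f$.
\end{proof}

For example, the Betti numbers of $X^{[2]}(\R)$ are
\[
b_0=b_4=1+\binom{r+1}{2},\qquad b_1=b_3=1+(r+1)b,\qquad b_2=(r+1)^2+\frac{b(b+3)}2+f.
\]
When $f=0$, their sum falls short of the total Betti number of $X^{[2]}$ by $4r$. This is the loss of maximality found in \cite{KR2}.

As another example, take a K3 surface whose real locus is the union of a sphere and a surface of genus $10$. Then $r=1$, $b=20$ and $f=0$. The Betti numbers of $X^{[3]}(\R)$ are
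\[
2,\ 42,\ 486,\ 2044,\ 486,\ 42,\ 2.
\]
Their sum is $3104$, while the total Betti number of $X^{[3]}$ is $3200$.

The theorem also decides when the cohomology is actually free. For $b_1(X)=0$ the following criterion is contained in \cite{BFGK}.

\begin{cor}
Let $X$ be as in Theorem \ref{thm:main}, and let $n\ge2$. Then $H^{*,*}(X^{[n]})$ is free over $\M$ if and only if $H^{*,*}(X)$ is free and $X(\R)$ has exactly $1+b_1(X)/2$ components.
\end{cor}

\begin{proof}
Freeness holds exactly when $\kappa^*$ fixes every element of the adapted basis. A pair in $\cB$ gives exchanged elements of length $1$. A member of bidegree $(2,0)$ or $(2,2)$ gives the exchanged elements $\sigma_{(2)}$ and $\sigma_{(1,1)}$, of length $2$. In the absence of both, everything is fixed. So the condition is that all $f^p$ and $h^{2,2}$ vanish.

Conjugation exchanges holomorphic and antiholomorphic $1$-forms, so it has trace zero on $H^1(X;\Q)$. If $f^1=0$, it follows that $h^{1,1}=b_1(X)/2$. Since $b_0(X(\R))=1+h^{1,1}+h^{2,2}$, the result follows.
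\end{proof}

The same characteristic classes apply to moduli spaces of sheaves of higher rank. For $K$-classes $\cE'$ on $M'\times X$ and $\cE$ on $M\times X$, let $\Ext(\cE',\cE)$ be the pushforward of $(\cE')^\vee\cdot\cE$ from $M'\times M\times X$ to $M'\times M$.

Suppose that $M$ is a fine projective moduli space of stable sheaves on a K3 or abelian surface, of dimension $m$ and with universal sheaf $\cE$. Markman \cite{Mar1} proved that the diagonal of $M$ is then Poincar\'e dual to $c_m(-\Ext(\cE,\cE))$. The next theorem therefore applies whenever the surface is real with a real point and $M$ and $\cE$ are defined over $\R$. Fu \cite{Fu} used Markman's classes in a similar way to prove maximality.

\begin{thm}
Let $X$ be as in Theorem \ref{thm:main}, and let $M$ be a smooth projective real variety of dimension $m$. Suppose there is a class $\cE\in KR^{0,0}(M\times X)$ such that the diagonal of $M$ is Poincar\'e dual to the underlying class of $c_m(-\Ext(\cE,\cE))$. Then $M$ is Galois-maximal, and so it has almost free cohomology.
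\end{thm}

\begin{proof}
By Proposition \ref{prop:basis}(2), $\cE$ is a sum of external products $y_x\times x$ over the lifted members of $\cB$, and of transfers of such products over the pairs. Each $y_x$ is pulled back along a $G$-map from $M$ to a finite complex of one of the following kinds:
\begin{itemize}
\item a complex Grassmann manifold with complex conjugation;
\item a manifold $\Gr_l^\pm$;
\item a unitary group with the involution $A\mapsto\bar A$ or $A\mapsto A^T$;
\item the square of a Grassmann manifold or unitary group, with the switch action.
\end{itemize}
Each of these has an adapted basis, by the constructions in the proof of Theorem \ref{thm:main}. So does their product $D$. We obtain a Galois-maximal complex $D$, a $G$-map $\phi\colon M\to D$, and a Real class $\cE'$ on $D\times X$ that pulls back to $\cE$.

Let $\Gamma=c_m(-\Ext(\cE',\cE))\in H_G^{2m}(D\times M)$. Multiplying by $\Gamma$ and integrating over $M$ defines a map of Borel spectra $T\colon F(M_+,H)\to F(D_+,H)$. By the hypothesis on the diagonal, $\phi^*T$ induces the identity on $H^*(M)$. The Borel spectral sequence of $M$ is thus a retract of that of $D$ from $E_2$ on, and so it degenerates.
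\end{proof}

The methods here have limits. The last theorem does not locate the generators, because we have no analogue of the length filtration in higher rank. For Hilbert schemes we have determined the module but not the ring. We have also said nothing about surfaces with torsion in their cohomology, such as Enriques surfaces, or about surfaces that are not Galois-maximal. The latter include all surfaces without real points. For them Proposition \ref{prop:basis} fails, and further factors should be expected in the product.

\end{document}
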